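# Spectrum of Sizes for Perfect Deletion-Correcting Codes: A Shorter Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chee, Ge, and Ling determined the possible sizes of perfect $q$-ary 1-deletion-correcting codes of length three for every $q$, and of perfect $q$-ary 2-deletion-correcting codes of length four for all but nineteen values of $q$. We give a shorter proof of both results. Its main tool is that a directed packing extends to a perfect code whenever each component of its leave contains at most one cycle. Length three then needs neither tables nor existence theorems for designs. For length four, a degree count and a single filling construction replace most of the case analysis, and the nonexistence results are proved without a computer.

## 1. Introduction

Many channels drop symbols without telling the receiver where. A drifting clock does this in data storage, congestion does it in packet networks, and copying errors do it in DNA. Codes for such channels have been studied since the 1960s; see Sloane [11] for a survey.

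Let $X$ be an alphabet of $q$ letters. For $w\in X^n$, let $D_t(w)$ be the set of subsequences of $w$ of length $n-t$. Following Levenshtein [8], a set $\mathcal C\subseteq X^n$ is a *perfect $t$-deletion-correcting code*, or *perfect $(n,t)_q$-DCC*, if the sets $D_t(w)$, $w\in\mathcal C$, partition $X^{n-t}$. Since $|D_t(w)|$ depends on $w$, the parameters do not determine $|\mathcal C|$. The values that occur form the *spectrum* $\operatorname{Spec}(q,n,t)$.

## 2. State of affairs

We are concerned with $t=n-2$. Put

$$DL(q,n)=\left\lceil \frac qn\left\lceil\frac{2q}{n-1}\right\rceil\right\rceil,\qquad DU(q,n)=\left\lfloor \frac qn\left\lfloor\frac{2(q-1)}{n-1}\right\rfloor\right\rfloor+q,$$

and let $I(q,n)$ be the set of integers from $DL(q,n)$ to $DU(q,n)$. Bours [3] showed that $DU(q,n)$ is an upper bound on the size. Perfect codes attaining it were found by Levenshtein [8] for $n=3$, and by Bours [3] and Wang [12] for $n=4$, $q\neq9$. The full spectrum is the subject of the following theorem.

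**Theorem 2.1** (Chee, Ge, and Ling [5]).

1. $\operatorname{Spec}(q,3,1)=I(q,3)$ *for all* $q\ge1$.
2. $\operatorname{Spec}(4,4,2)=I(4,4)\setminus\{3\}$ *and* $\operatorname{Spec}(6,4,2)=I(6,4)\setminus\{7\}$. *For every other $q\geq 1$ outside*
$$E=\{9,10,11,13,15,16,18,19,21,22,24,25,31,34,37,40,43,46,52\},$$
*we have* $\operatorname{Spec}(q,4,2)=I(q,4)$.

Wei and Ge [13] later settled almost everything left open for $q\in E$, by constructing many further incomplete packings. We neither use nor reprove their work.

This paper proves Theorem 2.1, with four simplifications of the argument in [5].

1. For length three, inserting one letter at a time replaces the tables and the existence theorems for triple systems.
2. For length four and $q\equiv0\pmod 3$, *any* maximum packing yields all the large sizes. This replaces four separate arguments about packings with prescribed leaves.
3. For length four and $q\equiv1\pmod 3$, two small cyclic objects allow one construction to treat all four residue classes modulo 12 and all sizes.
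4. A short counting argument replaces the exhaustive search for $q=4$ and $q=6$.

The rest of the framework is from [5]. This includes the lower bound, the filling of groups, the averaging construction, and the choice of designs in Sections 7.3 and 7.5. Nine small examples, marked †, are also from [5]. They are printed in full, some relabelled and two with a misprint corrected. Completing a packing by words with repeated letters appears, for particular leaves, in [3, 5]. Lemma 6.1 is a directed form of Bose's construction [2].

The only results quoted without proof are Theorems 3.2, 3.4, and 3.5. All three are also quoted in [5], and none concerns words with repeated letters.

## 3. Mathematical preliminaries

### 3.1. Notation and terminology

We write $[a,b]$ for an interval of integers and $A+B$ for a sumset. A pair $(x,y)\in X^2$ is an *arc* if $x\ne y$ and a *loop* if $x=y$. A word *covers* the pairs that are subsequences of it. Thus a perfect $(n,n-2)_q$-DCC, from now on a *perfect code*, is a set of words such that each pair is covered by exactly one of them. A word is *simple* if its letters are distinct and *constant* if they are all equal.

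Suppose the alphabet is $\mathbb Z_v$, possibly with extra letters that translations fix. A list of words followed by $(+s)$ stands for all their translates by multiples of $s$. The *difference* of $(x,y)$ is $y-x$. To check such a list, one records the differences of the pairs covered by each listed word, sorted by the residue of $x$ modulo $s$.

### 3.2. Packings

A *packing* is a set of simple words of length $n$, no two of which cover the same arc. It is *complete* if it covers every arc. Its *leave* is the simple undirected graph on $X$ in which $x$ and $y$ are adjacent when at least one of the arcs $(x,y)$, $(y,x)$ is uncovered.

**Lemma 3.1** (completion). *Let $n\in\{3,4\}$. Suppose a packing on $q$ letters has $N$ words, and that each component of its leave contains at most one cycle. Then $N+q\in\operatorname{Spec}(q,n,n-2)$. If moreover $n=4$ and the leave has $e$ edges and no isolated vertex, then $[N+e,N+q]\subseteq\operatorname{Spec}(q,4,2)$.*

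*Proof.* In each tree component, direct the edges towards a chosen root. In each other component, direct the cycle cyclically and the remaining edges towards it. There are $q-e$ roots, and every other vertex is the tail of exactly one edge.

For each edge directed from $x$ to $y$, add the word

$$x\cdots xy,\qquad yx\cdots x,\qquad\text{or}\qquad xyx\cdots x,$$

according as $(x,y)$ only, $(y,x)$ only, or both are uncovered. This word covers exactly those arcs and the loop at $x$. Add the constant word of each root. The result is a perfect code of size $N+q$.

Under the further hypotheses, each root $y$ is the head of an edge, say from $x$. The word of that edge and $yyyy$ can be replaced by the single word $xxyy$, $yyxx$, or $xyyx$, respectively. These $q-e$ replacements are independent, and each lowers the size by one. ∎

**Theorem 3.2** (Skillicorn [10]; Assaf, Shalaby, and Yin [1]). *For $q\geq 4$, $q\ne9$, there is a packing on $q$ letters with $DU(q,4)-q$ words of length four.*

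The theorem says nothing about the leave, and we need no such information.

**Corollary 3.3.** *Let $q\equiv0\pmod3$, $q\ge12$, and $N=\lfloor q(2q-3)/12\rfloor$. Then*

$$[\,q(q-1)-5N,\ DU(q,4)\,]\subseteq\operatorname{Spec}(q,4,2),$$

*and the left endpoint is at most $q^2/6+q/4+15/4$.*

*Proof.* Here $DU(q,4)=N+q$. A packing with $N$ words leaves $A=q(q-1)-6N$ arcs uncovered. Since $3$ divides $q(2q-3)$, we have $12N\ge q(2q-3)-9$. This gives the stated estimate, and also $2A\le q+9$.

Each letter lies on $2(q-1)\equiv1\pmod 3$ arcs, and each word covers none or three of them. So each letter lies on $1,4,7,\dots$ uncovered arcs. These $q$ numbers sum to at most $q+9$, so at most three of them exceed one. Hence the leave has no isolated vertex and at most one cycle. It has at most $A$ edges, and Lemma 3.1 applies. ∎

We also use the following exchange, in which both sides cover the same pairs:

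$$\{abcd,\ aaaa,\ bbbb,\ cccc,\ dddd\}\ \longrightarrow\ \{bbcd,\ aaab,\ accc,\ addd\}.\tag{3.1}$$

### 3.3. Group divisible designs

Let an alphabet be partitioned into *groups*. The *type* $g^um^1$ means $u$ groups of size $g$ and one of size $m$; other types are read similarly.

A *4-GDD* is a family of 4-subsets, called blocks, such that two distinct letters lie in exactly one block if they are in different groups, and in none otherwise. A *4-DGDD* is a packing of words of length four that covers exactly the arcs between different groups. Writing each block of a 4-GDD in some order and in the reverse order gives a 4-DGDD of the same type.

**Theorem 3.4** (Sarvate [9]). *A 4-DGDD of type $g^u$ exists whenever $u\ge4$ and $g(u-1)\equiv0\pmod3$.*

**Theorem 3.5.** *There are 4-GDDs of the following types:*

1. $2^u5^1$, *for* $u\equiv0\pmod3$ *and* $u\ge9$ (Brouwer [4]);
2. $6^u3^1$, *for* $u\ge4$ (Ge and Rees [7]);
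3. $12^um^1$, *for* $u\ge4$, $m\equiv0\pmod3$, *and* $0\le m\le6(u-1)$ (Ge and Ling [6]).

**Lemma 3.6.** *There are 4-DGDDs of type $6^u3^2$ for all $u\ge4$, and of type $2^65^1$.*

*Proof.* The first claim uses the averaging construction of [5]. Take a 4-GDD of type $6^u3^1$ on a linearly ordered set $V$. Take also one of type $6^{u+1}3^1$ with the same groups on $V$ and the further group $\{\alpha_1,\alpha_2,\alpha_3,\beta_1,\beta_2,\beta_3\}$. Write the blocks of the first in increasing order. Write those of the second in decreasing order on $V$, with any $\alpha_i$ placed first and any $\beta_i$ placed last. Renaming each $\beta_i$ as $\alpha_i$ gives type $6^u3^2$.

For type $2^65^1$, take the groups $\{i,i+5\}\subset\mathbb Z_{10}$, $\{a,b\}$, and $\{\infty_0,\dots,\infty_4\}$. The triples

$$014,\quad 329,\quad 6a8,\quad 7b5$$

partition $\mathbb Z_{10}\cup\{a,b\}$ and have each difference other than $0$ and $5$ exactly once. For $0\le i\le4$, put $\infty_i$ before their translates by $i$ and after their translates by $i+5$. ∎

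## 4. Perfect incomplete packings of order thirteen

A *perfect* IDP$(13{:}1,4)$ is a set of words of length four on thirteen letters that covers every pair exactly once, except for one loop $(\infty,\infty)$, which it does not cover.

**Lemma 4.1.** *A perfect* IDP$(13{:}1,4)$ *exists with each of the sizes $29,30,32,36,37,38$.*

*Proof.* The translates of $\{0,1,4,6\}$ in $\mathbb Z_{13}$ contain each 2-subset once. Write each in some order and in the reverse order, and add the constant words of all letters except $12$, which serves as $\infty$. This gives size 38, and (3.1) gives size 37. The six words on $\{0,1,4,6\}$ form a perfect code on four letters. Replacing them by a copy of the perfect code $0013\ (+1)$ on $\mathbb Z_4$ gives size 36.

For the other sizes, use the alphabet $\mathbb Z_{12}\cup\{\infty\}$.

*Size 32.* Take $(0,0,7,6),(0,5,2,3)\ (+1)$, with differences $0,6,7,11$ and $1,2,3,5,9,10$. Add the words $(\infty,i,i+4,i+8)$, $0\le i\le3$, and their reverses. These cover the differences $4,8$ and the arcs at $\infty$.

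*Size 30.* Take the following words:

- $(2,0,5,9)\ (+1)$, covering the differences $3,4,5,7,9,10$;
- $(0,6,2,8),(1,7,3,9)\ (+4)$, covering the differences $2,6,8$;
- $(0,1,0,\infty),(\infty,1,2,1)\ (+2)$, covering the differences $0,1,11$ and the arcs at $\infty$.

*Size 29*†. Take $(\infty,0,4,8)$, its reverse, and

$$\begin{gathered}(0,1,2,0),\ (1,4,10,1),\ (2,9,2,1),\ (3,1,3,8),\ (0,3,11,5),\\ (2,6,7,8),\ (3,0,10,7),\ (1,\infty,9,7),\ (3,6,\infty,2)\quad(+4).\end{gathered}$$

For each residue of the first letter modulo 4, every difference occurs once, as does each direction of arc at $\infty$. (The reversal is misprinted in [5, Lemma 4.1].) ∎

**Corollary 4.2.** *For $u\ge3$, every integer in $[29u,38u]$ is a sum of $u$ sizes from Lemma 4.1.*

*Proof.* Subtracting the sizes from 38 gives $S=\{0,1,2,6,8,9\}$, and $S+S=[0,18]\setminus\{5,13\}$. Adding $\{0,1,8,9\}$ gives $[0,27]$. Each further summand $\{0,9\}$ lengthens the interval by nine. ∎

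## 5. Bounds on sizes, and filling in groups

**Proposition 5.1** ([3, 5]). $\operatorname{Spec}(q,n,n-2)\subseteq I(q,n)$.

*Proof.* At most $q$ words of a perfect code $\mathcal C$ cover a loop. The others are simple, and each letter lies in at most $\lfloor 2(q-1)/(n-1)\rfloor$ simple words. Hence $|\mathcal C|\le DU(q,n)$.

Let $p_x$ be the total number of positions in codewords that hold the letter $x$. Pair each such position with the other $n-1$ positions of its word. Each of the $2(q-1)$ arcs at $x$ is counted at least once, and the loop at least twice. Therefore

$$(n-1)p_x\ge 2q.\tag{5.1}$$

Since $\sum_xp_x=n|\mathcal C|$, we obtain $|\mathcal C|\ge DL(q,n)$. ∎

Equality in (5.1) forces each pair involving $x$ to arise from only one pair of positions.

**Proposition 5.2** (filling in groups). *A 4-DGDD on $v$ letters with group sizes $g_1,\dots,g_k$ has $B=(v^2-\sum g_i^2)/6$ words, and*

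$$\{B\}+\sum_{i=1}^k\operatorname{Spec}(g_i,4,2)\subseteq\operatorname{Spec}(v,4,2).$$

*If its type is $12^um^1$, with $u\ge3$ and $m\ge0$, then also*

$$\{B\}+[29u,38u]+\operatorname{Spec}(m+1,4,2)\subseteq\operatorname{Spec}(v+1,4,2).$$

*Proof.* Each word covers six of the $v^2-\sum g_i^2$ arcs between groups. For the first inclusion, put a perfect code on each group. For the second, adjoin a letter $\infty$. Put a perfect IDP$(13{:}1,4)$ on each of the $u$ groups of size twelve together with $\infty$, and a perfect code on the remaining $m+1$ letters, including $\infty$. Now apply Corollary 4.2. ∎

## 6. The spectrum Spec$(q,3,1)$

In this section all words have length three. Write $q=3m+h$ with $h\in\{0,1,2\}$. Then $I(q,3)$ consists of $2m+1$ consecutive integers, starting at $\lceil q^2/3\rceil$.

**Lemma 6.1.** *For $m\ne2$, there is a complete packing on $3m$ letters that contains $m$ words on pairwise disjoint sets of letters, together with their reverses.*

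*Proof.* Take a Latin square $(Y,\circ)$ of order $m$ with $x\circ x=x$. For odd $m$, use $x\circ y=(x+y)/2$ on $\mathbb Z_m$. For even $m\ge4$, start from that square of order $m-1$. Move the entries of the cells $(x,x+1)$ into a new row and a new column, and fill the empty cells with a new symbol. The case $m=0$ is trivial.

On $Y\times\mathbb Z_3$, the words

$$\big((x,i),\ (x\circ y,i+1),\ (y,i)\big),\qquad x\ne y,\quad i\in\mathbb Z_3,$$

cover once each arc whose ends have different first coordinates. For each $x$, add $((x,0),(x,1),(x,2))$ and its reverse. ∎

To *insert* a new letter $\infty$ along a word $abc$ is to replace $abc$ by

$$\infty ac,\qquad a\infty b,\qquad bc\infty.$$

These three words cover the arcs of $abc$ and the six arcs between $\infty$ and $\{a,b,c\}$.

**Lemma 6.2.** *If a complete packing on $q-1$ letters contains $j$ words on pairwise disjoint sets of letters, then $[DL(q,3),DL(q,3)+2j]\subseteq\operatorname{Spec}(q,3,1)$.*

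*Proof.* The packing has $(q-1)(q-2)/3=DL(q,3)-q$ words. Adjoin $\infty$ and insert it along $i$ of the $j$ words. This adds $2i$ words, and the edges of the leave form a star at $\infty$. If $i\ge1$, we may also delete one word $\infty ac$, which attaches a single triangle to the star. Lemma 3.1 applies in both cases. ∎

**Theorem 6.3.** $\operatorname{Spec}(q,3,1)=I(q,3)$ *for all $q\geq 1$.*

*Proof.* First let $m\ne2$, and take the packing of Lemma 6.1. For $h=0$, delete any number of its $2m$ distinguished words. The edges of the leave form disjoint triangles, so Lemma 3.1 gives all $2m+1$ sizes. For $h=1$, apply Lemma 6.2 with $j=m$. Inserting along all $m$ words gives a complete packing on $3m+1$ letters that still contains their reverses. So Lemma 6.2 also settles $h=2$.

It remains to treat $q=6,7,8$, where $I(q,3)$ is $[12,16]$, $[17,21]$, and $[22,26]$. We use the complete packings

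$$013,\ 0\infty4\ \ (+1)\ \text{ on }\mathbb Z_5\cup\{\infty\},\qquad\qquad 013,\ 064\ \ (+1)\ \text{ on }\mathbb Z_7.$$

Deleting at most one word and applying Lemma 3.1 gives $15,16$ for $q=6$ and $20,21$ for $q=7$. Lemma 6.2, applied to the first packing with $j=1$, gives $[17,19]$ for $q=7$. Applied to the second with the words $013$ and $542$, it gives $[22,26]$ for $q=8$.

Finally, start from $\{abc,cba\}$, insert $\alpha$ along the first word, and insert $\beta$ along the second. Adjoin a sixth letter $\gamma$, and add none, one, or both of $\alpha\beta\gamma$ and $\gamma\beta\alpha$. The leave has at most one cycle, so we obtain $12,13,14$ for $q=6$. ∎

## 7. The spectrum Spec$(q,4,2)$

### 7.1. Nonexistence

**Lemma 7.1.** $3\notin\operatorname{Spec}(4,4,2)$ *and* $7\notin\operatorname{Spec}(6,4,2)$.

*Proof.* Suppose $q=4$ and there are three codewords. By (5.1), $p_x=3$ for every $x$. Some word covers two of the four loops, so it consists of two letters $x,y$, each twice. The one remaining position of $x$ cannot account for the four arcs between $x$ and the other two letters.

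Now suppose $q=6$ and there are seven codewords. Since $p_x\ge4$ and $\sum p_x=28$, at least two letters have $p_x=4$. Call them *tight*. By equality in (5.1), a tight letter $x$ lies in exactly three words. One is $xabx$ with $a\ne b$. Each of the other two contains $x$ once and covers three arcs at $x$. Such a word has at least three distinct letters, and $x$ lies between the two occurrences of any repeated letter.

*Step 1: no two simple codewords have the same letters.* Suppose two do. They cover all arcs among their four letters, so each of the other five words contains at most one of these letters. Each of the four letters appears in one of the five words, so at least three appear in exactly one. Each of these three words must then contain both remaining letters, and so covers an arc between them. There are only two such arcs.

*Step 2: no simple codeword contains a tight letter.* Let $x$ be tight, with word $xabx$. A simple word containing $x$ must consist of $x$ and the three letters other than $x,a,b$. The third word containing $x$ then covers one arc between $x$ and each of those three letters. This contradicts Step 1.

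At most six words cover loops, so some codeword $F$ is simple. Call its letters *inner*. By Step 2, the tight letters are the two remaining letters $x,y$, and every word containing either has exactly three distinct letters. Between any two inner letters, $F$ leaves exactly one arc uncovered. Hence any other word with $k$ distinct inner letters covers exactly $\binom k2$ of these six arcs.

The arcs $(x,y)$ and $(y,x)$ are covered by one word or by two.

- Suppose one word covers both. Then it covers no inner arc, and four further words contain $x$ or $y$ and cover one inner arc each. The seventh word must cover exactly two inner arcs, but $2$ is not of the form $\binom k2$.
- Suppose two words cover them. Neither repeats $x$ or $y$, so they are $axya$ and $byxb$ for distinct inner letters $a,b$. Let $c,d$ be the other inner letters. The third word containing $x$ is $xcdx$ or $xdcx$, and likewise for $y$. Both cover an arc between $c$ and $d$, but only one is available. ∎

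### 7.2. Small spectrum members

Table 1 lists the individual codes we need. They can be checked directly, or by differences as in Section 3.1.

For example, take $q=16$. Pairs with even first letter in the five base words have the differences

$$0,1,2,3,14\mid 9,13,15\mid 5,11\mid 6,7\mid 10,$$

and the four other words supply $4,8,12$. Pairs with odd first letter have the differences

$$13\mid 2,4,6\mid 3,8,10,14\mid 0,9,15\mid 1,5,7,11,12.$$

(The fifth base word corrects a misprint in [5, Lemma 7.8].)

**Table 1.** Perfect $(4,2)_q$-DCCs on $\mathbb Z_q$. A shift applies to the words back to the preceding semicolon.

| $q$ | Size | Codewords |
|---|---|---|
| 3 | 2 | 0120, 2211 |
| 4 | 4 | 0013 (+1) |
| 5 | 5 | 0103 (+1) |
| 6 | 6 | 0140 (+1) |
| 6 | 8 | 0123, 3210, 0450, 1541, 2422, 4344, 3533, 5255 |
| 7 | 9† | 0120, 1341, 0353, 2362, 4245, 4630, 5064, 5521, 6165 |
| 7 | 10† | 6415, 3356, 4243, 0406, 1013, 6302, 2126, 5314, 5205, 6666 |
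| 7 | 11† | 6365, 4610, 3032, 5554, 1562, 4253, 2064, 1314, 0501, 2221, 4444 |
| 7 | 12† | 3210, 6661, 0003, 1152, 0245, 4016, 5560, 3365, 5134, 6423, 2226, 4444 |
| 10 | 18† | 6769, 3461, 9375, 9109, 5296, 7173, 1218, 5154, 8016, 4704, 8439, 8578, 2072, 9482, 6245, 6308, 0503, 3323 |
| 12 | 25† | (1,1,0,7), (2,0,1,2), (3,6,2,3), (4,1,8,4), (5,2,8,5), (0,3,4,5), (1,3,11,9), (2,9,7,4), (4,0,11,10), (4,9,2,6), (5,7,11,0), (5,10,9,1) (+6); (0,6,6,0) |
| 16 | 44† | (0,2,3,0), (0,9,13,15), (1,4,15,9), (1,10,1,0), (1,13,8,2) (+2); (0,4,8,12), (12,8,4,0), (2,6,10,14), (14,10,6,2) |
| 28 | 133† | (0,2,0,1), (1,4,8,1), (0,6,14,24), (1,16,25,23), (1,7,11,24), (0,5,17,16), (0,11,19,12), (0,13,3,22), (0,23,15,20) (+2); (1,15,3,17) (+4) |

**Lemma 7.2.** *The spectra $\operatorname{Spec}(q,4,2)$ for $q=1,2,3,4,5,6,7,12,28$ are, respectively,*

$$\{1\},\ [1,2],\ [2,3],\ [4,6],\ [5,7],\ \{6,8,9,10\},\ [9,14],\ [24,33],\ [133,154].$$

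*These equal $I(q,4)$, apart from the two sizes excluded by Lemma 7.1.*

*Proof.* By Proposition 5.1 and Lemma 7.1, it suffices to construct the sizes missing from Table 1.

For $q\le3$, apply Lemma 3.1 to the empty packing. For $q=5$, apply it to $\{0123,3210\}$, whose leave is a star with four edges. For $q=6$, apply it to $\{3145,2541,5023,4320\}$, whose leave is a tree with five edges.

For $q=4,7$, add the constant words to a 4-DGDD of type $1^q$. This gives the sizes $6$ and $14$, and (3.1) gives $5$ and $13$.

For $q=12$, Corollary 3.3 gives $[27,33]$, and filling a 4-DGDD of type $3^4$ gives $18+4\cdot2=26$. For size 24, let $B_i=\{i,i+1,i+4,i+6\}\subset\mathbb Z_{12}$. Each 2-subset lies in exactly one $B_i$, except that $\{i,i+6\}$ lies in both $B_i$ and $B_{i+6}$. For $0\le i\le5$, write $B_{i+6}$ in some order and in the reverse order, and add

$$(i,\,i+1,\,i+4,\,i),\qquad(i+6,\,i+4,\,i+1,\,i+6).$$

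These two words cover the loops at $i$ and $i+6$, and all arcs in $B_i$ except the two between $i$ and $i+6$.

For $q=28$, filling a 4-DGDD of type $7^4$ gives $\{98\}+[36,56]=[134,154]$. ∎

### 7.3. The case $q\equiv0\pmod 3$

**Lemma 7.3.** $\operatorname{Spec}(q,4,2)=I(q,4)$ *for $q\equiv0\pmod3$, $q\ge27$.*

*Proof.* Put $L=DL(q,4)=\lceil q^2/6\rceil$. We apply Proposition 5.2 with $\operatorname{Spec}(3,4,2)=\{2,3\}$ and $\operatorname{Spec}(6,4,2)=\{6,8,9,10\}$.

If $q=6u+3$, then type $6^u3^1$ gives $[L,L+4u+1]$. If $q=6u+6$, then type $6^{u+1}$ gives $\{L\}\cup[L+2,L+4u+4]$, and type $6^u3^2$ gives $L+1$. These designs exist because $u\ge4$.

In both cases we have every size from $L$ to $L+2q/3-1$. Since $q\geq27$, this last number exceeds $q^2/6+q/4+15/4$. Corollary 3.3 therefore supplies all larger sizes. ∎

### 7.4. The case $q\equiv1\pmod 3$

In this case $DU(q,4)=q(q+5)/6$ and $DL(q,4)=DU(q,4)-\lfloor3q/4\rfloor$.

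**Lemma 7.4.** $\operatorname{Spec}(q,4,2)=I(q,4)$ *for $q\equiv1\pmod3$, $q\ge49$, $q\ne52$.*

*Proof.* Write $q=12u+r$ with $u\ge4$ and $r\in\{1,7,10,16\}$. Both endpoints of $I(r,4)$ belong to $\operatorname{Spec}(r,4,2)$. This is trivial for $r=1$. Otherwise the lower endpoint is in Table 1, and the upper one comes from a 4-DGDD of type $1^r$ together with the constant words.

Theorem 3.5 gives a 4-DGDD of type $12^u(r-1)^1$. Its number $B$ of words satisfies $B+38u+DU(r,4)=DU(q,4)$. Since $\lfloor 3q/4\rfloor=9u+\lfloor 3r/4\rfloor$, also $B+29u+DL(r,4)=DL(q,4)$. By Proposition 5.2, the spectrum contains

$$[DL(q,4),\,DL(q,4)+9u]\qquad\text{and}\qquad[DU(q,4)-9u,\,DU(q,4)].$$

These intervals overlap, because $\lfloor3r/4\rfloor\le12<9u$. ∎

### 7.5. The case $q\equiv2\pmod 3$

**Lemma 7.5.** $\operatorname{Spec}(q,4,2)=I(q,4)$ *for $q\equiv2\pmod3$, $q\ge8$, $q\ne11$.*

*Proof.* Here $I(q,4)=[q(q+1)/6,\lfloor q(q+4)/6\rfloor]$. We apply Proposition 5.2 with $\operatorname{Spec}(2,4,2)=[1,2]$ and $\operatorname{Spec}(5,4,2)=[5,7]$.

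For even $q$, type $2^{q/2}$ exists by Theorem 3.4 and gives

$$\{q(q-2)/6\}+[q/2,\,q]=I(q,4).$$

For odd $q\ge17$, type $2^{(q-5)/2}5^1$ exists by Theorem 3.5 and Lemma 3.6, and gives

$$\{(q+3)(q-5)/6\}+[(q+5)/2,\,q+2]=I(q,4).\qquad∎$$

### 7.6. Summary

*Proof of Theorem 2.1.* Part 1 is Theorem 6.3. Lemmas 7.2–7.5 cover every positive integer outside $E$, which proves part 2. ∎

## 8. Conclusion

The completion lemma reduces the length-three spectrum to a Latin square and an insertion step. For length four, it turns an arbitrary maximum packing into a long interval of sizes when $3$ divides $q$. The remaining sizes come from filling standard designs with a few small codes, all printed above. For the nineteen orders in $E$, which Theorem 2.1 leaves aside, we refer to [13].

## References

[1] A. M. Assaf, N. Shalaby, and J. Yin, *Directed packing and covering designs with block size four*, Discrete Math., 238 (2001), pp. 3–17.

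[2] R. C. Bose, *On the construction of balanced incomplete block designs*, Ann. Eugenics, 9 (1939), pp. 353–399.

[3] P. A. H. Bours, *On the construction of perfect deletion-correcting codes using design theory*, Des. Codes Cryptogr., 6 (1995), pp. 5–20.

[4] A. E. Brouwer, *Optimal packings of $K_4$'s into a $K_n$*, J. Combin. Theory Ser. A, 26 (1979), pp. 278–297.

[5] Y. M. Chee, G. Ge, and A. C. H. Ling, *Spectrum of sizes for perfect deletion-correcting codes*, SIAM J. Discrete Math., 24 (2010), pp. 33–55; arXiv:1008.1343.

[6] G. Ge and A. C. H. Ling, *Group divisible designs with block size four and group type $g^um^1$ for small $g$*, Discrete Math., 285 (2004), pp. 97–120.

[7] G. Ge and R. S. Rees, *On group-divisible designs with block size four and group-type $6^um^1$*, Discrete Math., 279 (2004), pp. 247–265.

[8] V. I. Levenshtein, *On perfect codes in deletion and insertion metric*, Discrete Math. Appl., 2 (1992), pp. 241–258.

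[9] D. G. Sarvate, *Some results on directed and cyclic designs*, Ars Combin., 19A (1985), pp. 179–190.

[10] D. B. Skillicorn, *Directed packings of pairs into quadruples*, J. Austral. Math. Soc. Ser. A, 33 (1982), pp. 179–184.

[11] N. J. A. Sloane, *On single-deletion-correcting codes*, in Codes and Designs, de Gruyter, Berlin, 2002, pp. 273–291.

[12] J. Wang, *Some combinatorial constructions for optimal perfect deletion-correcting codes*, Des. Codes Cryptogr., 48 (2008), pp. 331–347.

[13] H. Wei and G. Ge, *Spectrum of sizes for perfect 2-deletion-correcting codes of length 4*, Des. Codes Cryptogr., 74 (2015), pp. 127–151.
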